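\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\OL}{\mathcal{OL}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\p}{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Isomorphic structure of nuclear $C^*$-algebras]
{On the isomorphic structure of separable nuclear $C^*$-algebras}
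\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 46L05 and 46L07; Secondary 46B03, 03E15}

\begin{abstract}
By theorems of Milutin and Kirchberg, a separable nuclear $C^*$-algebra is completely isomorphic to an AF algebra if it is commutative or if it is not of type I. We show that this fails in general. There is a separable nuclear $C^*$-algebra which is not isomorphic, even as a Banach space, to any $C^*$-algebra of finite nuclear dimension, finite real rank or finite stable rank. On the other hand, a separable $C^*$-algebra $\A$ is nuclear if and only if $C([0,1],\A)$ is completely isomorphic to an AF algebra.

We also show that the Bessaga--Pe{\l}czy\'nski classification has no non-commutative counterpart. AF algebras with countable spectrum fall into continuum many Banach space isomorphism classes, and these cannot be classified by the orbits of a Polish group action.
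\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the global structure of separable nuclear $C^*$-algebras, regarded as Banach spaces or as operator spaces. Locally, such an algebra looks like an AF algebra. We determine whether this remains true globally, and whether the underlying spaces can be classified.

We begin with the commutative theory. Every $C(K)$ is an $\mathcal L_\infty$ space, and for infinite compact metric spaces $K$ this local statement is matched by two global ones. Milutin \cite{Mi} proved that if $K$ is uncountable, then $C(K)$ is isomorphic to $C(\Delta)$, where $\Delta$ is the Cantor set. Bessaga and Pe{\l}czy\'nski \cite{BP} proved that if $K$ is countable, then the isomorphism class of $C(K)$ is determined by a countable ordinal. Hence every separable commutative $C^*$-algebra is isomorphic to an AF algebra, the Banach space carries no trace of the dimension of $K$, and there are exactly $\aleph_1$ isomorphism classes. Separability is needed here \cite{Ko}.

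The local theory has a complete non-commutative analogue. Junge, Ozawa and Ruan \cite{JOR} proved that a $C^*$-algebra is nuclear if and only if it is an $\OL_\infty$ space in the sense of Effros and Ruan \cite{ER}. This means that each finite-dimensional subspace lies in a larger one which is completely isomorphic, with a uniform constant, to a finite-dimensional $C^*$-algebra. On the global side, Arazy \cite{Ar} showed that all UHF algebras are isomorphic as Banach spaces. Kirchberg \cite{Ki} then proved that every separable nuclear $C^*$-algebra which is not of type I is completely isomorphic to the CAR algebra. We refer to Rosenthal \cite{Ros} for a survey.

These results suggest that every separable nuclear $C^*$-algebra should be completely isomorphic to an AF algebra, and that the remaining type I algebras should be classified by a few ordinals. In $\S 2$ we prove the first statement after tensoring with $C[0,1]$. This is a global form of the theorem of Junge, Ozawa and Ruan.

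\begin{theorem}\label{T1}
A separable $C^*$-algebra $\A$ is nuclear if and only if $C([0,1],\A)$ is completely isomorphic to an AF algebra.
\end{theorem}

Our main result is that the factor $C[0,1]$ cannot be removed. In contrast to Milutin's theorem, the Banach space structure of a separable nuclear $C^*$-algebra can detect topological dimension.

\begin{theorem}\label{T2}
There is a separable nuclear $C^*$-algebra $\A$ such that every $C^*$-algebra $\B$ isomorphic to $\A$ as a Banach space has a quotient $C(Y,M_k)$, where $Y$ is a compact metric space of infinite covering dimension. In particular, $\B$ is not AF, and its nuclear dimension, real rank and stable rank are infinite.
\end{theorem}

The algebra $\A$ is a direct sum of subhomogeneous algebras. The same construction rules out a classification by ordinals.

\begin{theorem}\label{T3}
There are separable AF algebras $\A_\al$, $\al\in\N^\N$, with countable spectra and completely isometric duals, for which the following are equivalent:
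\begin{itemize}
\item[(i)] $\A_\al$ and $\A_\be$ are isomorphic as Banach spaces,
\item[(ii)] $\A_\al$ and $\A_\be$ are completely isomorphic,
\item[(iii)] $\sup_n|\al(n)-\be(n)|<\infty$.
\end{itemize}
\end{theorem}

The assignment $\al\mapsto\A_\al$ is Borel, and (iii) is a complete $K_\sigma$ equivalence relation \cite{Ro}. So there are continuum many classes, and by \cite{KL} neither (i) nor (ii) is Borel reducible to the orbit relation of a Polish group action. Since $*$-isomorphism of separable $C^*$-algebras is so reducible \cite{EFP}, the linear classification of AF algebras cannot even be reduced to the $*$-isomorphism problem for all separable $C^*$-algebras. The complete $K_\sigma$ relation had earlier been reduced to isomorphism of subspaces of $c_0$ \cite{FG} and to bi-embeddability of AF algebras \cite{FTT}. Continuum many isomorphism classes were recently found among the $L_p$ spaces of hyperfinite type III von Neumann algebras \cite{GHZ}.

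The obstruction behind Theorems \ref{T2} and \ref{T3} comes from the failure of the Hausdorff property. Pairs of irreducible representations which cannot be separated form a graph, studied for other purposes by Somerset \cite{So}. We nest such graphs to a large depth, and show that an operator of given norm must respect them somewhere in the nest. In $\S 3$ we find a sequence of finite graphs none of which can imitate another. In $\S 4$ we attach these graphs to a dense sequence in a compact space $Z$, and prove that they pin down the points of $Z$. The two theorems are deduced in $\S 5$, and $\S 6$ contains some questions.

Several of our tools have earlier models. The convexity argument in $\S 2$ is similar to that of Hirshberg, Kirchberg and White \cite{HKW}, and the lifting from a closed corner follows Kirchberg's use of normalizers \cite{Ki}. The counting in $\S 3$ is in the spirit of entropy inequalities for random graphs \cite{BS}. In the commutative case, the idea that jumps of a lower semicontinuous norm must accumulate appears in Ditor's work on averaging operators \cite{Di}.

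Infinite direct sums are $c_0$-sums. Bounded maps are extended weak$^*$ continuously to second duals without change of notation. The support of a pure state $\p$ is denoted by $p_\p$, and the central support of an irreducible representation $\pi$ by $c_\pi$. For a functional $f$ and a central projection $c$ of the second dual, we write $\|f\|_c=\|f(c\,\cdot)\|$ and $\|f\|_\pi=\|f\|_{c_\pi}$.

\section{AF models for $C([0,1],\A)$}

Let $\A$ be a unital $C^*$-algebra. By an \emph{$\eta$-corner} of $\A$ we mean a triple $(q,F,\theta)$, where $q\in\A^{**}$ is a non-zero open projection, $F\subseteq q\A^{**}q$ is a finite-dimensional $C^*$-algebra with unit $q$, and $\theta:F\to\A$ is a linear map with $\|q\theta(x)q-x\|\le\eta\|x\|$.

\begin{lemma}\label{L2.1}
Let $\A$ be unital and of type I. Let $(q,F,\theta)$ be an $\eta$-corner, $X\subseteq\A$ a finite-dimensional subspace, $\psi$ a state and $\e>0$. Then there are an $\e$-corner $(q',F',\theta')$, an element $h\in\A$ with $q'\le h\le q$, and a unital $*$-homomorphism $\sigma:F\to F'$, such that $\psi(q-q')<\e$ and
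\[
\dist(q'aq',F')\le\e\|a\|,\qquad \|q'xq'-\sigma(x)\|\le(2\eta+\e)\|x\|
\]
for all $a\in X$ and $x\in F$.
\end{lemma}

\begin{proof}
We may assume that $X$ contains $\theta(F)$ and $1$. Fix a basis $X_0$ of $X$ containing $1$. Put $H=\A\cap q\A^{**}q$ and $M=H^{**}=q\A^{**}q$. Every projection of $M$ is a sum of abelian projections. Take a finite partial sum under one minimal projection in each summand of $F$, and transport it by the matrix units of $F$. This gives a non-zero projection $e\in M$ which commutes with $F$, is a sum of finitely many, say $k$, abelian projections, and satisfies $\psi(q-e)<\e$.

Let $0<\kappa<1$. We split $e$ into finitely many non-zero central projections $e_t$ of $eMe$ such that
\[
e_tMe_t=M_{k_t}\otimes Z_t,\qquad e_tF\subseteq M_{k_t}\otimes1,
\]
where $k_t\le k$ and $Z_t$ is abelian. Characters of the $Z_t$ define a unital completely positive map
\[
\al=\textstyle\bigoplus_t\al_t:\A^{**}\to F_1=\bigoplus_tM_{k_t}\subseteq M_N
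\]
which is a unital $*$-homomorphism on $F$. By refining the partition we can make $\|e_tae_t-\al_t(a)\otimes1\|$ as small as we wish for $a\in X_0$.

Let $w\in M_{1,N}(M)$ be the row of matrix units $w_{(t,l)}=e^t_{l1}$, and put $f_t=e^t_{11}$. For a row $v\in M_{1,N}(M)$ define
\[
y_t(v)=\sum_{a\in X_0}\ \sum_{s,l,m}\kappa_{st}^{-2}\,\big|(v^*av-\al(a))_{(s,l),(t,m)}\big|^2,
\]
where $\kappa_{tt}=\kappa$ and $\kappa_{st}=\kappa/N$ for $s\ne t$. For $v=w$ the terms with $s\ne t$ vanish and the others commute with $f_t$. If the partition is fine enough, then $y_t(w)\le\frac12$ on $f_t$. The terms with $a=1$ show that $y_t(w)\ge1$ on $1-f_t$. Let $g:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Then $g(y_t(w))=f_t$.

By the Kaplansky density theorem, $w$ is a strong$^*$ limit of contractive rows $v$ over $H$. We may suppose that each $v$ satisfies $hv=v$ for some positive contraction $h\in H$. Along this net, $g_t=g(y_t(v))$ tends strongly to $f_t$, and $b=v\diag(g_t^2)v^*$ tends strongly to $e$. Fix $v$ such that all $g_t\neq0$ and $\psi(q-b)<\e$. The support $R$ of the $N\times N$ matrix $\diag(g_t)$ commutes with $F_1$, and
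\[
\|(v^*av-\al(a))R\|\le(k+1)\kappa\qquad(a\in X_0).
\]
Taking $a=1$, we see that for small $\kappa$ the row $V=vR(Rv^*vR)^{-1/2}$ is a partial isometry with $V^*V=R$ and $\|V-vR\|=O(\kappa)$. Here and below the constants depend only on $X_0$, $\theta$ and $k$.

The projection $q'=VV^*$ is the support of $b$. So it is open and $b\le q'\le h\le q$. Put
\[
F'=VF_1V^*,\qquad\theta'(VxV^*)=vxv^*,\qquad\sigma(x)=V\al(x)V^*.
\]
We have $\|V^*v-R\|=O(\kappa)$, and $\|q'aq'-V\al(a)V^*\|=O(\kappa)\|a\|$ for $a\in X$. Since also $\|\al(\theta(x))-\al(x)\|\le\eta\|x\|$ for $x\in F$, all the assertions hold once $\kappa$ is small.
\end{proof}

\begin{proposition}\label{P2.2}
Let $\A$ be separable, unital and of type I. Then there are a totally disconnected compact metric space $\Omega$ and an AF algebra $\D$ such that, up to complete isomorphism, $\A$ is completely complemented in $\D$ and $\D$ is completely complemented in $C(\Omega,\A)$.
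\end{proposition}

\begin{proof}
Put $\de=1/64$. We construct finite probability spaces $I_n$ and $4^{-n}$-corners $(q_n,F_n,\theta_n)$ of $\A_n=C(I_1\times\dots\times I_n,\A)$ such that $\psi E(q_n)>1-\de$ for every state $\psi$ of $\A$. Here $E$ denotes integration. We start with $\A_0=\A$, $q_0=1$ and $F_0=\C$. Along the way we choose increasing finite-dimensional subspaces $X_n\subseteq\A_n$ whose union is dense in $\bar\A=C(\Omega,\A)$, where $\Omega=\prod I_n$.

For each $\psi$, Lemma \ref{L2.1} applied to $X_n$ and $\psi E$ gives a $4^{-n-1}$-corner with $\psi E(q'_\psi)>1-\de$. Since $q'_\psi$ is open, it dominates a positive $b_\psi\in\A_n$ with $\psi E(b_\psi)>1-\de$. By the Hahn--Banach theorem, some convex combination $\sum_i\la_iE(b_{\psi_i})-(1-\de)$ is positive and invertible. Let $I_{n+1}$ be its index set with the weights $\la_i$, and take the direct sum of the corresponding corners. We also obtain $h_n\in\A_{n+1}$ with $q_{n+1}\le h_n\le q_n$, and unital $*$-homomorphisms $F_n\to F_{n+1}$. Their compositions $\sigma_{n,m}:F_n\to F_m$ satisfy
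\begin{equation}\label{F2.1}
\|q_mxq_m-\sigma_{n,m}(x)\|\le4^{1-n}\|x\|\qquad(x\in F_n).
\end{equation}

Let $p=\lim q_n=\lim h_n\in\bar\A^{**}$, so that $E(1-p)\le\de$. Let $\D$ be the norm closure of $p\bar\A p$. If $u\in F_n$ is unitary, then by \eqref{F2.1} the compression $q_muq_m$ is almost unitary, and so $\|[q_m,u]\|\le3\cdot2^{-n}$. The same bound holds for $[p,u]$. It follows that $x\mapsto\lim_mp\sigma_{n,m}(x)p$ is a $*$-homomorphism on $\varinjlim F_n$. Its range is contained in $\D$ because of the maps $\theta_m$, and is dense in $\D$ because of the spaces $X_m$. Thus $\D$ is an AF algebra.

We claim that the $*$-homomorphism $x\mapsto xp$ from $\{x\in\bar\A:xp=px\}$ to $\D$ is onto. For $x\in\bar\A$, Dini's theorem on the state space gives $\|xh_n\|\to\|xp\|$. A second application, on the compact face $\{\psi:\psi(p)=1\}$, gives $\|h_nxh_n\|\to\|pxp\|$. So for a unitary $u\in\D$ there are contractions $x_j\in\bar\A$ with $\|px_jp-u\|\le4^{-j}$. This forces $\|x_jp-u\|$ and $\|px_j-u\|$ to be $O(2^{-j})$. Put $d_j=x_{j+1}-x_j$. For $n=n(j)$ large, the element $d_j'=d_j-(1-h_n)d_j(1-h_n)$ has norm $O(2^{-j})$. Then $x=x_1+\sum d_j'$ satisfies $xp=px=u$, which proves the claim.

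By the Choi--Effros lifting theorem \cite{CE}, there is a completely positive contraction $\gamma:\D\to\bar\A$ with $p\gamma(d)p=d$. Hence $\D$ is completely complemented in $\bar\A$. Finally, let $a$ be a matrix over $\A$ and put $x=a-\gamma(pap)$. Then $pxp=0$, so $x=(1-p)x+px(1-p)$. The Cauchy--Schwarz inequality gives
\[
\|a-E\gamma(pap)\|=\|E(x)\|\le2\de^{1/2}\|x\|\le\tfrac12\|a\|.
\]
Therefore $a\mapsto E\gamma(pap)$ is a complete isomorphism of $\A$ which factors through $\D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If $C([0,1],\A)$ is completely isomorphic to an AF algebra, then the identity of $\A$ factors approximately through matrix algebras with uniformly completely bounded maps. By a theorem of Pisier \cite{Pi}, $\A$ is nuclear.

Conversely, let $\A\ne0$ be nuclear. If it is not of type I, then Kirchberg's theorem applies to $C([0,1],\A)$. So let $\A$ be of type I. Bounded maps into commutative $C^*$-algebras are completely bounded, and hence Milutin's theorem allows us to replace $[0,1]$ by $\Delta$. We may assume that $\A$ is unital, since $C(\Delta,\A)$ contains $C(\Delta)$ completely complementably and therefore absorbs it. By Proposition \ref{P2.2}, each of $C(\Delta,\A)$ and $C(\Delta,\D)$ is completely complemented in the other. Both are isomorphic to their squares. The Pe{\l}czy\'nski decomposition shows that they are completely isomorphic, and $C(\Delta,\D)$ is AF.
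\end{proof}

\section{Mutually incomparable graphs}

Let $\Gamma$ and $G$ be finite simple graphs. We call $u$ the \emph{site} and $x$ the \emph{label} of a pair $(u,x)\in V(\Gamma)\times V(G)$. Two pairs are \emph{neighbours} if their labels are adjacent and their sites are equal or adjacent. We say that $\Gamma$ \emph{$D$-supports} $G$ if there is a non-empty set $H$ of pairs, with at most $D$ pairs at each site, such that every pair in $H$ has neighbours in $H$ with at least four different labels. Note that any set of vertices of $G$ smaller than the girth spans a forest.

\begin{lemma}\label{L3.1}
For every integer $D\ge2$ and every $\e>0$ there is $g_0$ with the following property. Let $G$ have degrees at most $D$, girth $g\ge g_0$, and at most $2^{Dg}$ vertices. Let $M\in\N$ and $p\le D/M$. Then, with probability at least $1-\e$, no subgraph of the random graph $\mathbb G(M,p)$ with degrees at most $D$ can $D$-support $G$.
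\end{lemma}

\begin{proof}
The letter $C$ stands for constants depending only on $D$. We fix a large number $K$, and take $g$ large in terms of $D$ and $K$. Suppose that $\Gamma$ has degrees at most $D$ and $D$-supports $G$ by means of $H$.

\emph{Step 1: we make all labels rare.} Let $n_1\ge n_2\ge\cdots$ be the numbers of occurrences of the labels in $H$, and put $C_1=2^D(D+1)$. By the pigeonhole principle, a label occurring $n$ times is adjacent to four labels which each occur at least $n/C_1$ times. Hence $n_{3^t}\ge n_1C_1^{-t}$ for $2t<g$. Choose $T$ with $3^T\ge KC_1^2$. For some $s=3^t$ with $T\le t<2T$ we then have $n_{3s}\ge n_s/C_1^2$.

Start with the set of the $s$ most frequent labels, and keep adding any vertex of $G$ which has two neighbours in the current set. This stops after fewer than $s$ additions, since $2s<g$. Delete from $H$ all pairs with labels in the resulting set. At least $sn_{3s}\ge Kn_s$ pairs remain, and each remaining label occurs at most $n_s$ times.

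From now on $H$ denotes this smaller set, and $\Gamma$ is restricted to the set $W$ of its sites. Put $m=|W|$. Every pair has neighbours with three different labels, and no label occurs more than $Dm/K$ times.

\emph{Step 2: $\Gamma$ has at least $m$ edges.} Otherwise some component is a tree, which we root. We show by induction from the leaves that at most $2D$ labels occur at or below a site $u$. By the induction hypothesis there are at most $D+2D^2<g$ such labels, so they span a forest. All of them, except possibly the labels at $u$, have degree at least $3$ in this forest. Hence there are at most $2D$. At the root we obtain a non-empty forest with all degrees at least $3$, which is absurd.

\emph{Step 3: we remove some edges.} Each pair $a$ is the root of a binary tree $T_a\subseteq H$ of depth $\lfloor g/2\rfloor-1$ whose labels are all distinct. Fix $L$ with $2^L>D^2$. Then fix $\ell=\ell(D)>2L+2$ so large that every $T_a$ contains, at depth $\ell$, a pair whose site is at distance more than $2L+2$ from the site of $a$.

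Let $W_0\subseteq W$ be a maximal set with mutual distances greater than $10\ell$, and put $r=|W_0|$. Then $r\ge m/C$. For $u\in W_0$ choose a pair $a_u$ at $u$, and a pair $b_u\in T_{a_u}$ as above. Let $\e_u$ be a middle edge of a geodesic joining their sites. Remove the edges $\e_u$ from $\Gamma$, and the edges above them from $H$. Call the results $\Gamma^-$ and $H^-$.

Let $a$ be one of the pairs $a_u$ or $b_u$. We claim that its component in $H^-$ has at least $g/3$ elements. Call a node of $T_a$ safe if no edge in the $L$ levels below it has been removed. The root is safe. The $2L$ levels below any node lie over a ball which meets at most one $\e_u$, so they contain at most $D^2$ removed edges. Therefore one of the $2^L$ nodes lying $L$ levels below a safe node is again safe. The claim follows.

\emph{Step 4: counting.} We count the graphs $\Gamma$ on a given set $W$, with $e$ edges, which arise in this way. There are at most $C^mm^{e-r}$ choices for $\Gamma^-$. Numbering the pairs at each site, we have $C^m$ choices for the unlabelled graph $H^-$ and the pairs $a_u$. At most $3Dm/g$ components of $H^-$ have $g/3$ or more elements. The labels on these components can be chosen in at most $(2^{Dg})^{3Dm/g}D^{Dm}\le C^m$ ways.

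The pairs $a_u$ and $b_u$ are now both among the labelled ones. Their labels are within distance $\ell$ of each other and all labels are rare, so there are at most $Cm/K$ choices for $b_u$. The ends of $\e_u$ are within distance $\ell$, in $\Gamma^-$, of the sites of $a_u$ and $b_u$. This leaves $C$ choices for $\e_u$. Summing over $r\ge m/C$, we find at most $(CK^{-1/C})^mm^e$ graphs.

By Step 2 we have $m\le e\le Dm$. The probability that $\mathbb G(M,p)$ contains one of these graphs is thus at most
\[
\sum_{m=1}^M\sum_{e=m}^{Dm}\Big(\frac{3M}m\Big)^m(CK^{-1/C})^m\Big(\frac{Dm}M\Big)^e\le\sum_{m\ge1}(CK^{-1/C})^m.
\]
This is less than $\e$ when $K$ is large.
\end{proof}

\begin{proposition}\label{P3.2}
For any sequence $(d_j)$ of positive integers there are finite graphs $G_j$ without isolated vertices such that
\begin{itemize}
\item[(i)] $G_j$ has average degree at least $d_j$, and its degrees are bounded in terms of $d_j$ alone,
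\item[(ii)] $G_i$ is not $i$-supported by the one-point graph, nor by any $G_j$ with $j\ne i$ and $d_j\le i$.
\end{itemize}
\end{proposition}

\begin{proof}
We use the deletion method of Erd\H os \cite{Er}. There is an increasing integer-valued function $D(d)\ge4d$ such that, for large $M$ and with probability at least $3/4$, the graph $\mathbb G(M,4d/M)$ has a subgraph with at least $dM$ edges, degrees at most $D(d)$, and girth at least $(\log_2M)/D(d)$. Indeed, there are about $2dM$ edges. If $D(d)$ is large, then the expected number of edges at vertices of higher degree is at most $dM/16$, and the expected number of shorter cycles is $o(M)$.

Put $D_i=D(\max\{i,d_i\})$. Having chosen $G_1,\dots,G_{j-1}$, let $G_j$ be such a subgraph for $d=d_j$, with isolated vertices discarded. We take $M$ so large that the girth exceeds $g_0(D_j,2^{-j-2})$, $j$, and $j|V(G_i)|$ for all $i<j$. By Lemma \ref{L3.1} we can also arrange that $G_j$ does not $D_i$-support $G_i$ whenever $d_j\le i<j$. This gives (ii) for $j>i$. In the remaining cases, the labels occurring in $H$ would be fewer than the girth of $G_i$. They would then span a forest with all degrees at least $4$, which is impossible.
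\end{proof}

\section{Blocks and their rigidity}

Fix a non-empty compact metric space $Z$ and a sequence $(z_r)$ in $Z$ all of whose tails are dense. We define unital $C^*$-algebras, called \emph{blocks}, by recursion. The block of height $0$ is $C(Z)$. Suppose that we are given finite graphs $G^{r}$, $r\in\N$, without isolated vertices and with arbitrarily oriented edges, and a block $P_{r,e,\nu}$ of height $h$ for every edge $e$ of $G^{r}$ and every $\nu\in\N$. Let $L_r$ consist of all $(f,(a_{e,\nu}))$, with $f\in\C^{V(G^r)}$ and $a_{e,\nu}\in M_2(P_{r,e,\nu})$, such that
\[
\lim_{\nu\to\infty}\left\|a_{e,\nu}-\begin{bmatrix}f(x)1&0\\0&f(x')1\end{bmatrix}\right\|=0\qquad\text{for each edge }e=(x,x').
\]
Then
\[
P=\{(f,(l_r)):f\in C(Z),\ l_r\in L_r,\ \|l_r-f(z_r)1\|\to0\}
\]
is a block of height $h+1$, with \emph{top graphs} $G^r$. A block of height $h$ is separable and its irreducible representations have dimension at most $2^h$. Its characters are the \emph{root states} $z\in Z$ and the \emph{vertex states} $x\in V(G^r)$.

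A \emph{child} of $P$ is the corner cut out of a direct summand $M_2(P_{r,e,\nu})$ by a rank one projection of $M_2$. It is a copy of $P_{r,e,\nu}$. Iterating, we obtain the \emph{descendants} of $P$, with $P$ itself in generation $0$. States of descendants are regarded as states of $P$ by compression. We write $\Ch_m(P)$ for the set of characters of descendants of generation at most $m$. These are pure states of $P$. The following is immediate from the definition.

\begin{itemize}
\item[$(*)$] If $P$ has positive height, then every weak$^*$ neighbourhood of a character of $P$ contains all states of some child.
\end{itemize}

Now apply Proposition \ref{P3.2} to a sequence $(d_j)$ which takes every value infinitely often. For each $n$ we form an infinite rooted tree. Every node $\tau$ carries a sequence of graphs taken from $\{G_j:d_j=n\}$, and has one successor for each triple $(r,e,\nu)$. No index $j$ is used twice. Cutting the $n$-th tree at generation $h$ defines a block $P_n^h$ of height $h$.

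For a node $\tau$ of generation $l\le h$, the algebra $P^h_n$ has a direct summand $M_{2^l}(P_\tau)$, where $P_\tau$ is a block of height $h-l$. The descendants of generation $l$ are corners of these summands, and we say that they \emph{sit at} the corresponding nodes. The root state $z$ of $P_\tau$ induces an irreducible representation $\pi_{\tau,z}$ of $P_n^h$. The vertex states induce the remaining irreducible representations, which we call \emph{vertex representations}.

A \emph{standard algebra} is a countable direct sum of matrix algebras and of algebras $P_n^h$, with repetitions allowed. Its vertex representations form a graph, which is a disjoint union of copies of the $G_j$. If $k$ is a central projection in its second dual, we let $k^+$ be the supremum of $k$ and of all $c_{u'}$ such that $u'$ is adjacent to a vertex representation $u$ with $c_u\le k$.

\begin{lemma}\label{L4.1}
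Let $\CC$ be standard and let $\M=\ell_\infty(\CC^{**})$. Let $\iota:\CC^{**}\to\M^{**}$ be the normal extension of the diagonal embedding of $\CC$. Then
\[
\iota(k)w=\iota(k)w\,\iota(k^+)
\]
for every central projection $k\in\CC^{**}$ and every $w\in\M^{**}$.
\end{lemma}

\begin{proof}
The centre of $\CC$ contains the units of the matrix summands and of all the summands $M_{2^l}(P_\tau)$ and $M_{2^l}(L_r)$. It also contains the elements $1\otimes(f,(f(z_r)1))$ of $M_{2^l}(P_\tau)$. Hence its weak$^*$ closure contains $1$ and every central projection orthogonal to all vertex representations. The images of these projections under $\iota$ are central.

It remains to see that $\iota(c_u)\M^{**}\iota(c_{u'})=0$ for distinct non-adjacent vertex representations $u,u'$. It suffices to find ideals $J,J'$ of $\CC$ with $JJ'=0$, $u(J)\ne0$ and $u'(J')\ne0$. If $u$ and $u'$ belong to different graphs, they are separated by a central projection of $\CC$. If they belong to the same $L_r$, let $J$ consist of the elements supported on $u$ and on the edges containing $u$, and define $J'$ likewise.
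\end{proof}

Let $P$ be a block and $\CC$ any $C^*$-algebra. A \emph{$\la$-pair} consists of linear maps $U:\CC\to P$ and $V:P\to\CC$ of norm at most $\la$. By compression and restriction it gives a $\la$-pair for each descendant. A descendant $Q$ of height at least $m$ is called \emph{$(\de,m)$-flat} if there is a contraction $b_0\in\CC$ such that, for every $\p\in\Ch_m(Q)$,
\begin{align}
\|\p U\|&\le\re\p U(b_0)+\de,\label{F1}\\
|\p U(bV(a))|&\le\de\|b\|\qquad(b\in\CC^{**},\ a\in Q^{**},\ 0\le a\le1_Q-p_\p).\label{F2}
\end{align}

\begin{lemma}\label{L4.2}
Given $\la,\de$ and $m$, there is $h$ such that, for every $\la$-pair, a block of height at least $h$ has a $(\de,m)$-flat descendant of generation at most $h$.
\end{lemma}

\begin{proof}
For a descendant $Q$ put
\[
\be(Q)=\sup_{\|b\|\le1}\ \inf_\psi\ \re\psi U(b),
\]
where $\psi$ runs over the states of $Q$. This number lies in $[0,\la]$ and does not decrease on passing to descendants. We construct a chain $Q_0=P,Q_1,\dots$, descending at most $m+1$ generations at each step. Choose $b_0$ which attains $\be(Q_i)$ up to $\de/2$. If $Q_i$ is not flat, there are two cases.

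If \eqref{F1} fails at $\p$, then $\|\p U\|>\be(Q_i)+\de/2$. By $(*)$ there is $Q_{i+1}$ with $\be(Q_{i+1})\ge\be(Q_i)+\de/2$. This case occurs at most $2\la/\de$ times.

If \eqref{F2} fails at $\p$, then by weak$^*$ density it fails for a contraction $b_i\in\CC$ and a positive contraction $a\in Q_i$ with $\p(a)=0$. Use $(*)$ to choose $Q_{i+1}$, with unit $q$, all of whose states are close to $\p$. Then $\|qaq\|$ is small, so $a_i=(1-q)a(1-q)$ is close to $a$. We can thus arrange that $|\psi U(b_iV(a_i))|>\de$ for all states $\psi$ of $Q_{i+1}$.

Suppose that the second case occurs $N$ times, and let $\psi$ be a state of the last block. The operator $a\mapsto\psi U(\,\cdot\,V(a))$ from $P$ to $\CC^*$ has norm at most $\la^2$. It maps the $N$ mutually orthogonal positive contractions $a_i$ to vectors of norm greater than $\de$. Duals of $C^*$-algebras have cotype $2$ with a universal constant \cite{TJ}, so $N=O(\la^4/\de^2)$. Hence the chain has bounded length.
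\end{proof}

We shall use \eqref{F1} in the following way. Let $f$ be a functional with $\|f\|\le\la$ and $\|f\|\le\re f(b_0)+\de$. Write $f=\langle\,\cdot\,\xi,\eta\rangle$ in a non-degenerate representation, with $\|\xi\|^2=\|\eta\|^2=\|f\|$. Then $\|b_0\xi-\eta\|^2\le2\de$ and $\|\xi-b_0^*\eta\|^2\le2\de$. Therefore
\begin{equation}\label{F3}
\|f(\,\cdot\,b_0)-\langle\,\cdot\,\eta,\eta\rangle\|\le(2\la\de)^{1/2},\qquad
\|f-f(\,\cdot\,b_0^*b_0)\|\le2(2\la\de)^{1/2}.
\end{equation}

The next proposition turns flatness into combinatorics.

\begin{proposition}\label{P4.3}
For every $\la\ge1$ there is $\e>0$ with the following property. Let $(U,V)$ be a $\la$-pair for a block $Q$ and a standard algebra $\CC$, and let $Q$ be $(\e,1)$-flat. Let $G$ be a top graph of $Q$ of average degree at least $1/\e$, and let $c\in\CC$ be a central projection such that
\[
\re xUV(p_x)\ge\tfrac12,\qquad\|xU\|_{1-c}\le\e\qquad(x\in V(G)).
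\]
Let $\Gamma$ be the graph of vertex representations of $c\CC$. Let $D_0$ bound the degrees of $G$ and $\Gamma$ and the dimensions of the irreducible representations of $c\CC$. Then $G$ is $D$-supported by the one-point graph or by a component of $\Gamma$, where $D=(D_0+1)^3\la^2/\e^2$.
\end{proposition}

\begin{proof}
Assume that the conclusion fails. We call a quantity \emph{small}, and use the sign $\approx$ for a small difference, if it has a bound which depends only on $\la$ and $\e$ and tends to $0$ with $\e$. Put $f_x=xU$ and $v_x=V(p_x)$.

\emph{Step 1: choice of an edge.} Let $\Tr$ be the unnormalized centre-valued trace of $c\CC^{**}$, so that $y\le\Tr y\le D_0\|y\|$ for $y\ge0$. Averaging $\Tr(c|V(\sum\pm p_x)|^2)$ over the signs gives $\sum_x\Tr(cv_x^*v_x)\le D_0\la^2$. Let $k_x$ be the spectral projection of $\Tr(cv_x^*v_x)$ for $(\e^2,\infty)$. Then
\begin{equation}\label{F4}
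\|(c-k_x)v_x\|\le\e,\qquad\sum_xk_x\le D_0\la^2/\e^2.
\end{equation}
Since $c$ is central in $\CC$, it takes equal values at adjacent vertices, and so $k_x^+\le c$. Split $c-\sum_{u\in V(\Gamma)}c_u$ into finitely many central projections on each of which every $k_x$ is $0$ or $1$. We add these to $\Gamma$ as isolated vertices $u$, and denote them also by $c_u$.

Let $H$ be the set of pairs $(u,x)$ such that $c_u\le k^+_{x'}$ for some $x'$ equal or adjacent to $x$. By \eqref{F4} there are at most $D$ pairs at each site. By our assumption, every non-empty subset of $H$ lying over one component of $\Gamma$ contains a pair whose neighbours in that subset have at most three labels. Removing such pairs one at a time, we order the pairs over each component so that the later neighbours of any pair have at most three labels.

For adjacent $x,x'$, let $\omega_{xx'}$ be the sum of those $c_u$ for which $(u,x)$ lies in $H$ and has a later neighbour with label $x'$. Then $\sum_{x'}\omega_{xx'}\le3$, so $\sum_{x'}\|f_x\|_{\omega_{xx'}}\le3\la$. By averaging there is an edge of $G$, whose ends we call $1$ and $2$, such that
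\begin{equation}\label{F5}
\|f_1\|_{\omega_{12}}+\|f_2\|_{\omega_{21}}\le6\la\e.
\end{equation}
Put
\[
k=k_1\vee k_2,\qquad a_1=k^+(1-\omega_{12}),\qquad a_2=k^+(1-\omega_{21}).
\]
Suppose that $c_u\le a_1$ and $c_{u'}\le a_2$ with $u,u'$ equal or adjacent. Then $(u,1)$ and $(u',2)$ are neighbours in $H$, and neither is later than the other. This is impossible, so $a_1^+a_2=0$. Put $a_0=k^+-a_1-a_2$. We have
\begin{equation}\label{F6}
a_0+a_2\le\omega_{12},\qquad a_0+a_1\le\omega_{21}.
\end{equation}

\emph{Step 2: the off-diagonal entries are large.} For the chosen edge $e$ and each $\nu$, a root state of $P_{r,e,\nu}$ induces an irreducible representation $y_\nu:Q\to M_2$. Its vector states belong to $\Ch_1(Q)$. Let $\M$ and $\iota$ be as in Lemma \ref{L4.1}. Define $\Psi:\M\to M_2$ by
\[
\Psi((w_\nu))=\lim_{\nu}y_\nu U(w_\nu),
\]
along a free ultrafilter, and extend it normally to $\M^{**}$. Then
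\begin{equation}\label{F7}
\Psi(\iota(b))=\diag(f_1(b),f_2(b))
\end{equation}
for $b\in\CC$, and hence for $b\in\CC^{**}$. From now on we suppress $\iota$. Identifying $c_{y_\nu}Q^{**}$ with $M_2$ and applying $V$ in each coordinate, we get a map $W:M_2\to\M$ of norm at most $\la$.

For a unit vector $\zeta\in\C^2$, put $\Psi_\zeta=\langle\Psi(\cdot)\zeta,\zeta\rangle$, and let $p_\zeta$ be the projection onto $\C\zeta$. Put $t=V(1_Q)\in\CC$. Flatness gives $\|\Psi_\zeta\|\le\re\Psi_\zeta(b_0)+\e$ and
\begin{equation}\label{F8}
\|\Psi_\zeta(\,\cdot\,W(1-p_\zeta))\|\le\e,\qquad\|\Psi_\zeta(\,\cdot\,(t-W(p_\zeta)))\|\le\e.
\end{equation}
Evaluate the first functional at $k$, and average over $\zeta=2^{-1/2}(1,s)$ with $s^4=1$. In terms of the matrix entries of $\Psi$, the result is
\[
\Psi_{12}(kW(e_{12}))+\Psi_{21}(kW(e_{21}))\approx\Psi_{11}(kW(1))+\Psi_{22}(kW(1)).
\]
Using in turn \eqref{F8}, \eqref{F7}, \eqref{F2}, and \eqref{F4} together with $\|f_i\|_{1-c}\le\e$, we get
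\[
\Psi_{ii}(kW(1))\approx\Psi_{ii}(kt)=f_i(kt)\approx f_i(kv_i)\approx f_i(v_i).
\]
Since $\re f_i(v_i)\ge\frac12$, we conclude that, for small $\e$,
\begin{equation}\label{F9}
|\Psi_{12}(kW(e_{12}))|+|\Psi_{21}(kW(e_{21}))|\ge\tfrac12.
\end{equation}

\emph{Step 3: the off-diagonal entries are small.} Put $\Phi=\Psi(\,\cdot\,b_0)$. By \eqref{F3}, each $\Phi_\zeta$ is at a small distance from a positive functional, and $\Psi\approx\Phi(\,\cdot\,b_0^*)$. By \eqref{F5}, \eqref{F6} and \eqref{F7}, the matrix $\Phi(a_0)$ and the numbers $\Phi_{22}(a_1)$ and $\Phi_{11}(a_2)$ are small.

The Cauchy--Schwarz inequality shows that $\Phi$ has small norm on $a_0\M^{**}$ and on $\M^{**}a_0$. If $0\le w\le a_1$, then $\Phi(w)$ and $\Phi(a_1)-\Phi(w)$ are positive up to small errors. Hence $\Phi_{22}(w)$ is small, and so are $\Phi_{12}(w)$ and $\Phi_{21}(w)$. The same argument applies to $a_2$. Finally, Lemma \ref{L4.1} gives $a_1\M^{**}a_2=a_2\M^{**}a_1=0$.

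Altogether, $\Phi_{12}$ and $\Phi_{21}$ have small norm on $k^+\M^{**}k^+$. By Lemma \ref{L4.1} again, this corner contains $kW(e_{12})b_0^*$ and $kW(e_{21})b_0^*$. So the left side of \eqref{F9} is small, which is a contradiction if $\e$ is small enough.
\end{proof}

We can now prove that the graphs pin down the points of $Z$.

\begin{theorem}\label{T4.4}
For every $\la\ge1$ there are $\e>0$ and $m\in\N$ with the following property. Let $n\ge m$, and let $P$ be a descendant of $P_n^h$ of height at least $m$. Let $(U,V)$ be a $\la$-pair for $P$ and a standard algebra $\CC$ such that
\[
\re\p UV(p_\p)\ge\tfrac12\qquad(\p\in\Ch_m(P)).
\]
Then there is a descendant $Q$ of $P$ of generation at most $m$, sitting at a node $\tau$, such that for every $z\in Z$ the corresponding root state $\p$ of $Q$ satisfies
\[
\sum_\pi\|\p U\|_\pi\ge\e.
\]
Here $\pi$ runs over the copies of $\pi_{\tau,z}$ in the summands of $\CC$. In particular, some summand of $\CC$ contains the node $\tau$.
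\end{theorem}

\begin{proof}
Let $4\e$ be the constant of Proposition \ref{P4.3}. By Lemma \ref{L4.2} we can choose $m\ge1/\e$ so that there is an $(\e,1)$-flat descendant $Q$ of generation at most $m$. Put $f=\p U$, and suppose that $\sum_\pi\|f\|_\pi<\e$.

Choose a finite partial sum of $\CC$, with unit $c_0$, such that $\|f\|_{1-c_0}<\e$. Let $g\in C(Z)$ satisfy $0\le g\le1$ and $g=1$ near $z$, and let $r_0\in\N$. In each summand of $c_0\CC$ which contains $\tau$, consider the central element supported at $\tau$ which equals $g$ on $Z$, equals $g(z_r)1$ on $L_r$ for $r\ge r_0$, and vanishes on the other $L_r$. (If $\tau$ is in the last generation of that summand, there are no $L_r$.) Let $k$ be the sum of these elements and $1-c_0$. As $g$ decreases to the indicator of $\{z\}$ and $r_0\to\infty$, these elements decrease to the projections $c_\pi$. We may therefore assume that $\|f(k\,\cdot)\|<2\e$.

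Let $x$ be a vertex of the $r$-th top graph of $Q$, and put $f_x=xU$. Since $k$ is a central positive contraction, \eqref{F1} gives
\[
\|f_x(k\,\cdot)\|=\|f_x\|-\|f_x((1-k)\,\cdot)\|\le\e+\re f_x(kb_0).
\]
Let $r\to\infty$ along a subsequence with $z_r\to z$. Then $f_x(kb_0)\to f(kb_0)$ uniformly in $x$, so eventually $\|f_x(k\,\cdot)\|\le4\e$ for all $x$. Let $c$ be $c_0$ minus the units of all copies in $c_0\CC$ of the summand $L_r$ at $\tau$. For large $r$ we have $1-c\le k$, and Proposition \ref{P4.3} applies.

Let $G_i$ be the $r$-th top graph of $Q$. It does not occur in $c\CC$. So it is $D$-supported by the one-point graph or by some $G_j$ with $j\ne i$. Both $D$ and $d_j$ are bounded in terms of $\la$, $n$ and $c_0$, while $i\to\infty$ as $r\to\infty$. This contradicts Proposition \ref{P3.2}.
\end{proof}

\section{Banach space isomorphisms of nuclear $C^*$-algebras}

Let $Z$ be the Hilbert cube, and put
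\[
\A=\bigoplus_nP_n^n.
\]
This is a separable type I, hence nuclear, $C^*$-algebra. Let $\B$ be a $C^*$-algebra and $T:\A\to\B$ a linear isomorphism. Put $S=T^{-1}$ and let $\|S\|,\|T\|\le\la$. For a state $\p$ of $\A$ we write $f_\p=\p S$.

\begin{lemma}\label{L5.1}
There is a descendant $P$ of some $P_n^n$ such that, for every root state $z$ of $P$, some finite-dimensional irreducible representation $\rho$ of $\B$ satisfies
\[
f_z(c_\rho T(p_z))\ne0.
\]
\end{lemma}

\begin{proof}
Let $\e$ and $m$ be given by Theorem \ref{T4.4} for $\la^2$. Let $\de>0$. In this proof, \emph{small} and $\approx$ refer to bounds which depend only on $\la$ and $\de$ and tend to $0$ with $\de$. By Lemma \ref{L4.2}, for some $n\ge m$ the block $P_n^n$ has a descendant $P$ which is $(\de,m+1)$-flat for the pair induced by $S$ and $T$. For $\p\in\Ch_{m+1}(P)$ write $f_\p=\langle\,\cdot\,\xi_\p,\eta_\p\rangle$ as in \eqref{F3}, and put $\psi_\p=\langle\,\cdot\,\eta_\p,\eta_\p\rangle$.

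Suppose that the conclusion fails at $z$. Let $\eta_\infty$ be the component of $\eta_z$ orthogonal to all finite-dimensional subrepresentations. Choose a finite sum $c$ of projections $c_\rho$, with each $\rho$ finite-dimensional, such that $\|(1-c)\eta_z-\eta_\infty\|<\de$. We have
\[
f_z((1-c)T(p_z))=f_z(T(p_z))=1.
\]
An approximate unit of the common kernel of these $\rho$ converges to $1-c$. So there is a positive contraction $b\in\B$ with
\[
|f_z(bT(p_z))-1|<\de,\qquad\|b\eta_z-b\eta_\infty\|<\de.
\]

Fix $K>4^n/\de$. A unitary representation without non-zero finite-dimensional subrepresentations is weakly mixing, that is, any finite set of its matrix coefficients can be made simultaneously arbitrarily small \cite{BR}. Hence there are unitaries $u_1,\dots,u_K$ in the unitization of $\B$ such that the Gram matrix of the vectors $u_i^*b\eta_\infty$ has norm at most $2\la$. Define
\[
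N(\p)=\sup_E\frac1K\sum_{i=1}^K\|E\,u_i^*b\eta_\p\|^2,
\]
where $E$ runs over the orthogonal projections of rank at most $4^n$. Then $N(z)\le2\de^2+4\la\cdot4^n/K$, which is small.

The number $N(\p)$ is the sum of the $4^n$ largest eigenvalues of $\Lambda(\psi_\p)$, where
\[
\Lambda(\psi)=K^{-1}[\psi(bu_iu_j^*b)]_{i,j}.
\]
The map $\Lambda$ is a contraction from $\B^*$ to the trace class, being the adjoint of a completely positive contraction $M_K\to\B$. By $(*)$ we can choose a child $P'$ of $P$ all of whose states are as close to $z$ as we wish. For $\p\in\Ch_m(P')$ we then obtain from \eqref{F3} that
\[
\Lambda(\psi_\p)\approx\Lambda(f_\p(\,\cdot\,b_0))\approx\Lambda(f_z(\,\cdot\,b_0))\approx\Lambda(\psi_z)
\]
in trace norm. So $N(\p)$ is small. Similarly, \eqref{F2} gives
\begin{equation}\label{F5.1}
f_\p(bT(p_\p))\approx f_\p(bT(1_P))\approx f_z(bT(1_P))\approx f_z(bT(p_z))\approx1.
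\end{equation}

Let $\CC$ be the direct sum of $K$ copies of $\A$, and let $q$ be the unit of $P'$. The maps
\[
U(a_1,\dots,a_K)=\frac1K\sum_iqS(bu_iT(a_i))q,\qquad V(a)=\big(S(u_i^*T(a))\big)_{i=1}^K
\]
form a $\la^2$-pair for $P'$ and $\CC$, and $\p UV=f_\p(bT(\cdot))$. If $\de$ is small enough, then \eqref{F5.1} allows us to apply Theorem \ref{T4.4}. We get $\p\in\Ch_m(P')$ and an irreducible representation $\pi$ of $\A$, of dimension at most $2^n$, such that
\[
\e\le\frac1K\sum_i\sup\big\{|\langle T(a)\xi_\p,u_i^*b\eta_\p\rangle|:a\in c_\pi\A^{**},\ \|a\|\le1\big\}.
\]
The vectors $T(a)\xi_\p$ have norm at most $\la^{3/2}$ and lie in a subspace of dimension at most $4^n$. Therefore $\e\le\la^{3/2}N(\p)^{1/2}$. Since $\e$ depends only on $\la$, this is false for small $\de$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $P$ be as in Lemma \ref{L5.1}, sitting at $\tau$, and write $\pi_z=\pi_{\tau,z}$. For each $k$, the classes of $k$-dimensional irreducible representations of $\B$ form the spectrum of a separable $k$-homogeneous $C^*$-algebra. By local triviality, this space is covered by countably many compact metric spaces $Y$ on which there is a point-norm continuous choice $y\mapsto\rho_y$ of representatives. By the Stone--Weierstrass theorem for such algebras, $\B$ maps onto $C(Y,M_k)$ (see \cite{Dix}). We show that one of these sets $Y$ is infinite-dimensional.

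For $r\in\N$ put
\[
R_{Y,r}=\{(z,y)\in Z\times Y:\|f_z\|_{\rho_y}>1/r,\ \rho_yT(c_{\pi_z}\A^{**})\ne0\}.
\]
We have $\|f_z\|_{\rho_y}=\|f_z\|-\|f_z|_{\ker\rho_y}\|$. Both terms are lower semicontinuous in $(z,y)$, because $z\mapsto f_z$ is weak$^*$ continuous and $\dist(b,\ker\rho_y)=\|\rho_y(b)\|$ is continuous in $y$. So the first condition defines an $F_\sigma$ set. The same argument, applied to $\pi_z$ and the matrix entries of $\rho_yT$, treats the second condition. Thus $R_{Y,r}$ is $\sigma$-compact.

By Lemma \ref{L5.1}, the projections of these countably many sets cover $Z$. By Baire's theorem, some compact $R\subseteq R_{Y,r}$ projects onto a set with non-empty interior in $Z$. That set is infinite-dimensional.

We now use two theorems of Hurewicz for continuous surjections of compact metric spaces \cite{En}. If all fibres have at most $s$ points, then the map raises dimension by at most $s-1$. If all fibres are zero-dimensional, then it does not lower dimension. The fibres of $R\to Z$ have at most $r\la$ points, since $\|f_z\|\le\la$. Hence $\dim R=\infty$. The fibres of $R\to Y$ are countable, since a functional is non-zero on only countably many of the summands $c_{\pi_z}\A^{**}$. Hence $\dim Y=\infty$.

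Nuclear dimension, real rank and stable rank do not increase under quotients, and all three are infinite for $C(Y,M_k)$ \cite{WZ,BE,Ri}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We now take $Z$ to be a point. Put $\D_0=\bigoplus_{h\ge0}c_0(M_{2^h})$ and
\[
\A_\al=\D_0\oplus\bigoplus_nP_n^{\al(n)}.
\]
These are AF algebras, since that class is closed under extensions and direct sums. Their spectra are countable. Each $\A_\al^{**}$ is $*$-isomorphic to $\D_0^{**}$, so the duals are completely isometric. Clearly (ii) implies (i).

(iii) $\Rightarrow$ (ii). Forgetting the last generation is a split surjective $*$-homomorphism $P_n^{h+1}\to P_n^h$. Its kernel is a direct sum of algebras $M_{2^h}(L)$, where each $L$ is a split extension of a finite-dimensional commutative algebra by $c_0(M_2)$. Therefore $P_n^{h+1}$ is completely isomorphic, with an absolute constant, to
\[
P_n^h\oplus c_0(M_{2^h})\oplus c_0(M_{2^{h+1}}).
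\]
Apply this a bounded number of times to each summand, and absorb the matrix algebras into $\D_0$. We find that $\A_\al$ and $\A_\be$ are both completely isomorphic to $\A_{\min(\al,\be)}$.

(i) $\Rightarrow$ (iii). Let $V:\A_\al\to\A_\be$ be an isomorphism with inverse $U$, both of norm at most $\la$. Let $m$ be as in Theorem \ref{T4.4}. If (iii) fails, we may assume by symmetry that $\al(n)>\be(n)+m$ for some $n\ge m$. Let $P$ be a descendant of $P_n^{\al(n)}$ of generation $\be(n)+1$. It has height at least $m$, and $\p UV(p_\p)=1$ for all $\p\in\Ch_m(P)$. By Theorem \ref{T4.4}, the algebra $\A_\be$ contains a node of the $n$-th tree of generation greater than $\be(n)$. This is a contradiction.
\end{proof}

\section{Remarks and questions}

The conclusion of Theorem \ref{T2} holds as soon as each of $\A$ and $\B$ is isomorphic to a complemented subspace of the other. Indeed, suppose that $ST=\mathrm{id}_\A$ and $T'S'=\mathrm{id}_\B$. In the proof of Lemma \ref{L5.1} it is enough to replace $T$ by $T'$ in the definition of $U$, and $S$ by $S'$ in the definition of $V$. Combining this with Theorem \ref{T1}, we see that $C([0,1],\A)$ is not isomorphic to a complemented subspace of $\A$.

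Our obstruction uses the fact that the irreducible representations of $\A$ have locally bounded dimension. It therefore says nothing about stable algebras.

\begin{question}
Is $K(\ell_2)\otimes\A$ completely isomorphic to an AF algebra for every separable nuclear $C^*$-algebra $\A$?
\end{question}

Banach space isomorphism and complete isomorphism agree for the algebras of Theorem \ref{T3}, as they do in the theorems of Milutin and Kirchberg.

\begin{question}
If two separable nuclear $C^*$-algebras are isomorphic as Banach spaces, must they be completely isomorphic?
\end{question}

Finally, Theorem \ref{T3} gives only a lower bound for the complexity of these relations.

\begin{question}
Is Banach space isomorphism of separable type I $C^*$-algebras a complete analytic equivalence relation?
\end{question}

\end{document}
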